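\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{con}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\def\proof{\noindent{\bf Proof.\ }}
\def\qed{\hfill$\square$\medskip}
\def\ex{{\mathbb E}}
\def\pr{{\mathbb P}}
\def\eps{\varepsilon}
\def\MP{{\rm MP}}
\def\Var{{\rm Var}}
\def\R{{\mathcal R}}
\def\HH{{\mathcal H}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\title{Decomposing into full rainbow matchings, and counting them}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let the edges of a multigraph $G$ be partitioned into matchings of size $n$. We prove that if the fractional chromatic index of $G$ is at most $(1-\eps)n$ and $n$ is large, then the edges of $G$ can be partitioned into $n$ full rainbow matchings. Neither the edge multiplicities nor the number of matchings is restricted. This is a common extension of the asymptotic Aharoni--Berger conjecture and the H\"aggkvist--Johansson theorem on orthogonal Latin rectangles.

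The same holds for uniform hypergraphs, with no condition on pairs of vertices, provided that triples of vertices have small codegree. That proviso cannot be dropped.

We also show that $m\le(1-\eps)n$ matchings of size $n$ in a bipartite multigraph have at least $e^{-o(n)}(n!/(n-m)!)^2/n^m$ full rainbow matchings, which is sharp up to the first factor.
\end{abstract}

\section{Introduction}

We work with a finite multigraph or uniform hypergraph $G$, in which parallel edges are allowed and count as distinct. Its edges are partitioned into $m$ matchings, called \emph{colours}. A matching is \emph{rainbow} if its edges have distinct colours, and it is \emph{full} if it uses all $m$ colours. The central problem about such matchings is the following. The bipartite statement is due to Aharoni and Berger \cite{AB}, and the general one was formulated by Gao, Ramadurai, Wanless and Wormald \cite{GRWW}.

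\begin{con}\label{cj:AB}
A multigraph in which each of the $m$ colours has $m+2$ edges contains a full rainbow matching. If it is bipartite, $m+1$ edges suffice.
\end{con}

An $m\times n$ array is \emph{row-Latin} if no row repeats a symbol. Each row is then a matching between columns and symbols, and a full rainbow matching is a \emph{transversal}. Thus Conjecture~\ref{cj:AB} contains Stein's conjecture \cite{Stein} that every $(n-1)\times n$ row-Latin array has a transversal. It also contains the statement that a Latin square of order $n$ has a partial transversal of length $n-1$, proved for large $n$ by Montgomery \cite{Mont}. In a Latin rectangle the columns do not repeat symbols either, and the associated graph is simple. Parallel edges are what make the general problem different.

Conjecture~\ref{cj:AB} is known to hold asymptotically. Pokrovskiy \cite{Pok} proved this for bipartite multigraphs. Gao, Ramadurai, Wanless and Wormald \cite{GRWW} proved it for non-bipartite graphs and for hypergraphs, when every pair of vertices lies in at most $\sqrt n/\log^2n$ edges. Keevash and Yepremyan \cite{KY} obtained almost full rainbow matchings when the multiplicities are $o(n)$. Munh\'a Correia, Pokrovskiy and Sudakov \cite{MPS} removed the restriction on multiplicities for graphs, with colours of size $m+20m^{15/16}$.

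It was asked in \cite{GRWW} whether the number of colours can be replaced by the maximum degree $\Delta$. Wdowinski \cite{Wd} showed that colours of size $\Delta+1$ do not suffice even in simple bipartite graphs, and that in multigraphs the chromatic index is an obstruction. When pairs of vertices have small codegree, the asymptotic answer is positive, by work of Chakraborti and Loh \cite{CL} and of Delcourt and Postle \cite{DP1}. The latter authors find $\Delta$ disjoint full rainbow matchings, which cover all but a small proportion of the edges.

For Latin rectangles much more is true. H\"aggkvist and Johansson \cite{HJ} proved that a large $m\times n$ Latin rectangle with $m\le(1-\eps)n$ can be partitioned into transversals, so it has an orthogonal mate. The number of transversals has also been studied closely. A Latin square of order $n$ has at most $((1+o(1))n/e^2)^n$ of them \cite{Tar}, and this is attained \cite{GL,EMM}. Matching counts of this kind are available for almost regular hypergraphs of small codegree \cite{GJKKL}.

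We show that both phenomena, decomposition and abundance, persist for arbitrary families of matchings. We do not prove Conjecture~\ref{cj:AB}, and we do not reduce the surplus needed for a single full rainbow matching. What we show is that a surplus of $o(n)$ already forces a complete decomposition and, in the bipartite case, essentially as many full rainbow matchings as in a random family.

\section{Main results}

Write $\chi'_f(G)$ for the fractional chromatic index of $G$. It lies between $\Delta(G)$ and the chromatic index, so $\chi'_f(G)\le m$. The \emph{codegree} of a set of vertices is the number of edges containing it. If $G$ can be partitioned into $n$ full rainbow matchings, then every colour has size $n$ and $\chi'_f(G)\le n$. Our main theorem says that these conditions are asymptotically sufficient.

\begin{thm}\label{thm:main}
Fix $r\ge2$ and $\eps,\beta>0$, and let $n$ be sufficiently large. Let $G$ be an $r$-uniform hypergraph whose edges are partitioned into any number of matchings of size $n$. Suppose that $\chi'_f(G)\le(1-\eps)n$ and that every three vertices have codegree at most $n^{1-\beta}$. Then the edges of $G$ can be partitioned into $n$ full rainbow matchings.
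\end{thm}

For multigraphs the hypothesis on triples is vacuous. In many cases the error term can be made polynomial.

\begin{thm}\label{thm:poly}
For all $r\ge2$ and $\beta>0$ there is $c>0$ such that Theorem~\ref{thm:main} holds with $\eps=n^{-c}$, provided that the pairs of codegree greater than $n^{1-\beta}$ form a bipartite graph.
\end{thm}

This applies to simple graphs and to bipartite multigraphs, in both of which $\chi'_f\le\Delta+1$. Taking $\beta=1/2$ in the two theorems gives the following.

\begin{cor}\label{cor}
There is $c>0$ such that the following hold for every $\eps>0$ and all large $n$.
\begin{itemize}
\item[(i)] Any $m\le(1-\eps)n$ matchings of size $n$ in a multigraph can be decomposed into $n$ full rainbow matchings.
\item[(ii)] The same is true of edge-disjoint matchings in a simple $3$-uniform hypergraph.
\item[(iii)] Every $m\times n$ row-Latin array with $m\le n-n^{1-c}$ can be partitioned into transversals.
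\end{itemize}
\end{cor}

\noindent{\bf Remark:} Part (ii) imposes no condition on pairs of vertices, whereas the hypergraph results of \cite{GRWW,DP1} do. In \S\ref{s:CE} we show that it fails if parallel edges are allowed, even for a single full rainbow matching. So the hypothesis on triples in Theorem~\ref{thm:main} cannot be removed.\medskip

Our other result is an asymptotic rainbow analogue of van der Waerden's permanent bound. Write $(n)_m=n!/(n-m)!$.

\begin{thm}\label{thm:count}
Fix $\eps,\gamma>0$ and let $n$ be sufficiently large. Any $m\le(1-\eps)n$ matchings of size $n$ in a bipartite multigraph have at least $e^{-\gamma n}\,(n)_m^2/n^m$ full rainbow matchings.
\end{thm}

\noindent{\bf Remark:} For $m$ independent uniformly random perfect matchings of $K_{n,n}$, the expected number of full rainbow matchings is exactly $(n)_m^2/n^m$. Hence Theorem~\ref{thm:count} determines the minimum up to a factor $e^{o(n)}$. When $m$ is close to $n$, the bound is roughly $(n/e^2)^m$.

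\section{A heuristic approach}

This section only motivates the proofs. To decompose $G$ we must give each edge a \emph{label} in $[n]$ so that no label is repeated at a vertex or within a colour. This is a matching problem in an auxiliary hypergraph, which has an obvious fractional solution with all weights $1/n$. If codegrees are small, the nibble rounds this solution almost perfectly. But a pair of vertices lying in a constant proportion of the colours has too large a codegree for the nibble.

We deal with such pairs first. For each label $i$ we choose a random matching $F_i$ in the graph of pairs of large codegree. An edge $e$ may receive label $i$ only if $F_i$ contains its designated large pairs and avoids its other vertices. Each pair in $F_i$ can then be treated as a single vertex, and the large codegrees disappear.

Let $\pi_e$ be the probability that $e$ is allowed label $i$, and give it weight $1/(n\pi_e)$ when it is allowed. The expected weight is still $1/n$, so all the constraints of the fractional solution hold in expectation, whatever the correlations in $F_i$. We need only concentration, and for that we take $F_i$ to be hard-core. The use of hard-core matchings to handle large pair codegrees when triple codegrees are small is due to Kahn and Kayll \cite{KK1}, who used it for approximate covers. Their use with the local lemma follows Kahn \cite{Kahn}.

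Each colour has exactly as many edges as there are labels, so there is no slack on either side. We therefore set aside a few edges and a few labels in every colour. The nibble with reserves of Delcourt and Postle covers everything else. Hall's theorem then matches what is left, using vertices kept free for this purpose.

For the count we add the entropy of one hard-core matching to the logarithm of the number of matchings in the hypergraph that it leaves. Neither term is determined by $m$ and $n$, but their lower bounds add up to the required expression.

\section{Construction and proof}

\subsection{Tools}

Let $\Gamma$ be a simple graph with positive \emph{activities} $\lambda_s$ on its edges. The \emph{hard-core matching} $F$ is chosen with probability proportional to $\prod_{s\in F}\lambda_s$. Write $Z(\Gamma)$ for the normalising constant. We call $F$ \emph{$K$-bounded}, where $K\ge1$, if $\sum_{s\ni v}\lambda_s\le K$ for every vertex $v$. In that case the probability that $v$ is uncovered is
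\begin{equation}\label{e:rec}
p_v(\Gamma)=\frac{Z(\Gamma-v)}{Z(\Gamma)}=\frac1{1+\sum_u\lambda_{uv}\,p_u(\Gamma-v)}\ge\frac1{1+K}.
\end{equation}
The \emph{status} of a vertex is its partner in $F$, or the fact that it has none. Conditioning on the statuses of some vertices leaves a hard-core matching on the graph obtained by deleting them and their partners.

A \emph{cluster} is a vertex or an edge of $\Gamma$. It \emph{occurs} if it is an uncovered vertex or an edge of $F$. Distinct clusters that occur are disjoint. A \emph{pattern} $P$ is a set of disjoint clusters, and it occurs if they all do. Thus
\begin{equation}\label{e:pattern}
\pr(P\text{ occurs})=\frac{Z(\Gamma-V(P))}{Z(\Gamma)}\prod_{s\in P\cap E(\Gamma)}\lambda_s .
\end{equation}
The ratio here is a product of $|V(P)|$ probabilities of the form \eqref{e:rec}.

Let $\MP$ denote the matching polytope of $\Gamma$. Proofs of the lemmas in this subsection and the next are in \S\ref{s:lemmas}.

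\begin{lemma}\label{l:marg}
Let $\xi>0$ and let $y\in(1-\xi)\MP$ be strictly positive. There is a hard-core matching with $\pr(s\in F)=y_s$ for all $s$. It is $K$-bounded for some $K$ depending only on $\xi$. If $\Gamma$ is bipartite we may take $K=\xi^{-2}$, and for $u,v$ on opposite sides
\begin{equation}\label{e:pos}
\pr(u,v\text{ uncovered})\ge p_u(\Gamma)\,p_v(\Gamma).
\end{equation}
\end{lemma}

\begin{lemma}\label{l:conc}
Let $F$ be $K$-bounded. Let $P_1,\dots,P_t$ be vertex-disjoint patterns with at most $r$ vertices each, and let $X=\sum a_i1[P_i\text{ occurs}]$ with $0\le a_i\le a$. Then $\Var X\le36rtK^2a^2$, and for $z>0$,
\[
\pr\big(|X-\ex X|>zKa\sqrt t\,\big)\le2e^{-z^2/72r}.
\]
\end{lemma}

\begin{lemma}\label{l:decay}
Let $F$ be $K$-bounded and let $P$ be a pattern with at most $r$ vertices. Deleting any set of vertices at distance more than $R$ from $V(P)$ changes $\log\pr(P\text{ occurs})$ by at most $r\log(1+K)\,e^{-R/(1+K)}$.
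\end{lemma}

We use the local lemma in the following form \cite{ES}. Suppose that each bad event has at most $N$ neighbours, and has probability at most $1/(e(N+1))$ conditional on the failure of any set of non-neighbours. Then with positive probability no bad event holds. We also need the nibble with reserves.

\begin{thm}[Delcourt and Postle \cite{DP1}; see {\cite[Theorem 2.8]{DP2}}]\label{thm:DP}
For every $k\ge2$ and $\beta'\in(0,1)$ there is $\alpha>0$ such that the following holds for large $D$. Let $\HH_1,\HH_2$ be edge-disjoint $k$-uniform multi-hypergraphs whose union has pair codegrees at most $D^{1-\beta'}$, and let $A=V(\HH_1)\cap V(\HH_2)$. Suppose that
\begin{itemize}
\item all degrees in $\HH_1$ are at most $D$, and those of vertices in $A$ are at least $(1-D^{-\beta'})D$;
\item each edge of $\HH_2$ has exactly one vertex in $A$;
\item in $\HH_2$, vertices of $A$ have degree at least $D^{1-\alpha}$ and all others have degree at most $D$.
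\end{itemize}
Then $\HH_1\cup\HH_2$ has a matching that covers $A$.
\end{thm}

\subsection{The construction}

We prove Theorems~\ref{thm:main} and~\ref{thm:poly} together, and may assume that $\beta\le1/2$. Put
\[
J=\binom r2+1,\qquad \theta_j=n^{-\beta(4r)^{j-J-2}}\quad(1\le j\le J+2),\qquad\theta=\theta_1 .
\]
Thus $\theta_{j+1}=\theta_j^{4r}$, $\theta_{J+2}=n^{-\beta}$ and $\theta\ge n^{-1/1000}$. The constant $c>0$ will be small in terms of $r$ and $\beta$. In both theorems we may assume that $n^{-c}\le\eps<1$.

\paragraph{Clusters.} For a pair $s$ of vertices let $x_s$ be its codegree divided by $n$. Let $\Gamma$ be the graph on $V(G)$ formed by the pairs with $x_s>\theta_J$. Each edge $e$ of $G$ contains fewer than $J$ pairs. So we can give it a \emph{scale} $j\in[J]$ such that no pair in $e$ has $\theta_{j+1}<x_s\le\theta_j$. Call a pair in $e$ \emph{large} if $x_s>\theta_j$. The \emph{clusters of $e$} are the large pairs that meet no other large pair in $e$, together with the remaining single vertices of $e$. They form a pattern $P_e$.

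\begin{lemma}\label{l:pairs}
For distinct vertices $u,v$, at most $\theta_{j+1}n$ edges of scale $j$ contain $u$ and $v$ without having $\{u,v\}$ as a cluster.
\end{lemma}

For a cluster $C$, let $d_Cn$ be the number of edges of $G$ that have $C$ as a cluster. The two-vertex clusters of a matching of $G$ form a matching of $\Gamma$. Hence the vector $(d_s)_{s\in E(\Gamma)}$ lies in $(1-\eps)\MP$. The vector $(x_s)$ has sum at most $r-1$ at each vertex, so it lies in $2r\MP$ by Edmonds' description of $\MP$. Therefore
\[
y_s=(1+\eps/2)d_s+\eps x_s/8r
\]
defines a positive vector in $(1-\eps/4)\MP$. Let $F$ be the hard-core matching given by Lemma~\ref{l:marg}. In Theorem~\ref{thm:main} it is $K$-bounded for a constant $K$. In Theorem~\ref{thm:poly} the graph $\Gamma$ is bipartite and $K=16/\eps^2$. In both cases $K\le n^{3c}$.

For every vertex $v$ we have $d_v+\sum_{s\ni v}d_s=\deg(v)/n\le1-\eps$. It follows that $1-\sum_{s\ni v}y_s\ge(1+\eps/2)d_v$. So for clusters of either size,
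\begin{equation}\label{e:yC}
\pr(C\text{ occurs})\ge(1+\eps/2)d_C .
\end{equation}

\paragraph{Weights.} Put
\[
\delta=\eps/20r,\qquad\rho=\delta^r/\log^3n,\qquad p=(1-1.1\rho)(1-2\delta)^r\ge1-\eps/8 .
\]
Let $\pi_e=\pr(P_e\text{ occurs})$ and $w_e=1/(pn\pi_e)$. If $e$ has scale $j$, then its two-vertex clusters satisfy $\lambda_s\ge y_s\ge\eps\theta_j/8r$, and there are at most $r/2$ of them. By \eqref{e:rec} and \eqref{e:pattern}, $\pi_e\ge\theta_j^r$ when $c$ is small. Thus
\begin{equation}\label{e:w}
w_e\le\frac2{n\theta_j^r}\le n^{-0.9}.
\end{equation}
By Lemma~\ref{l:pairs}, for distinct $u$ and $v$,
\begin{equation}\label{e:pairw}
\sum\{w_e:\ u,v\in e,\ \{u,v\}\text{ is not a cluster of }e\}\le\sum_{j=1}^J2\theta_j^{3r}\le\theta^2 .
\end{equation}

\paragraph{Reserves.} A \emph{cell} is a pair $(M,i)$, where $M$ is a colour and $i\in[n]$. An \emph{option} is a pair $(e,i)$, where $e$ is an edge and $i\in[n]$. It \emph{uses} the edge $e$ and the cell $(M,i)$, where $M$ is the colour of $e$. We seek a set of options that uses every edge and every cell exactly once, and in which options with the same label $i$ have disjoint edges.

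Every edge, every cell, and every pair $(v,i)$ with $v\in V(G)$ will get a \emph{type} $0$, $1$ or $2$. An option $(e,i)$ is
\begin{itemize}
\item \emph{main} if its edge, its cell and all $(v,i)$ with $v\in e$ have type $0$;
\item \emph{spare} if all $(v,i)$ with $v\in e$ have type $1$, and its edge and cell have types $0$ and $1$ in some order.
\end{itemize}

\begin{lemma}\label{l:types}
We can choose the types and a set $\R$ of options so that the following hold.
\begin{itemize}
\item[(a)] Each edge or cell of type $0$ is used by $(1\pm\theta)pn$ main options and by at least $\delta^r\rho n/20$ spare options. Each edge or cell of type $1$ is used by at most $2\delta^rn$ spare options.
\item[(b)] If $(e,i)\in\R$, then $(v,i)$ has type $2$ for all $v\in e$. Options in $\R$ with the same label have disjoint edges.
\item[(c)] Let $X$ be a set of edges and $Y$ a set of cells, all of one colour, with $|X|=|Y|$. Suppose that they include all edges and cells of that colour of type $2$, and none of type $0$. Then options from $\R$ match $X$ perfectly with $Y$.
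\end{itemize}
\end{lemma}

Fix such a choice. Let $F_1,\dots,F_n$ be independent copies of $F$. Call $(e,i)$ \emph{live} if $P_e$ occurs in $F_i$, and give it weight $w_e$. Each option contributes $w_e\pi_e=1/pn$ to the expected live weight.

\begin{lemma}\label{l:live}
With positive probability both of the following hold.
\begin{itemize}
\item[(a)] For each edge or cell, the total weight of the live main options using it is within $\theta$ of its expectation. The same holds for the live spare options.
\item[(b)] For each cluster $C$ and label $i$, the live options $(e,i)$ with $C\in P_e$ have total weight at most $1$.
\end{itemize}
\end{lemma}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:poly}}

Fix $F_1,\dots,F_n$ as in Lemma~\ref{l:live}, and let $D=n^3$. For each live main or spare option $(e,i)$, where $e$ has colour $M$, take $\lfloor(1-2\theta)w_eD\rfloor$ copies of the set
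\[
\{e,\ (M,i)\}\cup\{(C,i):C\in P_e\}.
\]
Pad each copy to size $r+2$ with new vertices that belong to no other copy. Let $\HH_1$ consist of the copies coming from main options, and $\HH_2$ of those coming from spare options. Let $A$ be the set of edges and cells of type $0$. Define $\beta'$ by $D^{-\beta'}=\sqrt\theta$; it depends only on $r$ and $\beta$. We check the hypotheses of Theorem~\ref{thm:DP}.

The live main weight at a member of $A$ is $1\pm2\theta$. So its degree in $\HH_1$ lies between $(1-5\theta)D$ and $D$. Its live spare weight is at least $\delta^r\rho/20-\theta$. So its degree in $\HH_2$ is at least $\delta^r\rho D/50\ge D^{1-\alpha}$, provided that $c$ is small enough.

An edge or cell of type $1$ has live spare weight at most $2\delta^r/p+\theta\le1$. A vertex $(C,i)$ has degree at most $D$ by Lemma~\ref{l:live}(b). The definition of main and spare options shows that $\HH_1$ and $\HH_2$ share only the vertices in $A$, and that each edge of $\HH_2$ contains exactly one of them.

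Two vertices $(C,i)$ and $(C',i)$ have codegree at most $\theta^2D$, by \eqref{e:pairw} applied to some $u\in C$ and $v\in C'$. Any other pair arises from at most one option, because the colours are matchings. Such a pair has codegree at most $n^{-0.9}D$ by \eqref{e:w}.

Theorem~\ref{thm:DP} now gives a set of live options that uses every edge and cell of type $0$ exactly once, those of type $1$ at most once, and none of type $2$. Consider two chosen options with the same label $i$. Their edges have no common cluster, and all their clusters occur in $F_i$. Hence the two edges are disjoint.

In each colour, the number of unused edges equals the number of unused cells. Match them using Lemma~\ref{l:types}(c). The options chosen earlier involve no pair $(v,i)$ of type $2$. So by Lemma~\ref{l:types}(b), edges with the same label are still disjoint. Every edge and every cell has now been used exactly once, and each label gives a full rainbow matching. \qed

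\subsection{Proofs of lemmas}\label{s:lemmas}

\noindent{\bf Proof of Lemma \ref{l:marg}.} The vector $y$ is an interior point of $\MP$. The existence of $F$ is therefore the standard fact that an exponential family realises every interior mean. The bound $K=K(\xi)$ is a theorem of Kahn and Kayll \cite{KK2}; both results are also set out in \cite[\S5.3.1]{HHMR}.

Inequality \eqref{e:pos} goes back to Heilmann and Lieb \cite{HL}. To prove it, take a matching $F'$ missing $u$ and a matching $F''$ missing $v$. The component of $u$ in $F'\triangle F''$ is a path, possibly trivial, that starts with an edge of $F''$. It could reach $v$ only along an edge of $F'$, which would put $v$ on the same side as $u$. Exchanging the two matchings along the path thus makes $F''$ miss both $u$ and $v$. This map is injective and preserves the product of the activities, so
\[
Z(\Gamma-u)Z(\Gamma-v)\le Z(\Gamma)Z(\Gamma-u-v),
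\]
which is \eqref{e:pos}. Finally, every vertex is uncovered with probability at least $\xi$. So $\lambda_{uv}=y_{uv}/\pr(u,v\text{ uncovered})\le y_{uv}\xi^{-2}$. \qed

\noindent{\bf Proof of Lemma \ref{l:conc}.} We use a disagreement path coupling, as in \cite{BB}. To couple the hard-core matchings of an induced subgraph $\Gamma'$ and of $\Gamma'-w$, first sample the status of $w$ in $\Gamma'$. With probability at least $1/(1+K)$ it is uncovered, and we take the two matchings to be equal. If it is matched to $w'$, it remains to couple $\Gamma'-w$ with $\Gamma'-w-w'$, and we recurse. Only the visited vertices $w,w',\dots$ can differ in status, and their expected number is at most $1+K$.

Now reveal the statuses of the at most $rt$ vertices of the patterns, one at a time. Suppose that the next vertex $v$ is not yet determined. By the coupling, the outcomes ``$v$ is uncovered'' and ``$v$ is matched to $w$'' give conditional expectations of $X$ that differ by at most $(K+2)a\le3Ka$. So the Doob martingale of $X$ has increments at most $6Ka$. The variance bound follows, and the tail bound is Azuma's inequality. \qed

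\noindent{\bf Proof of Lemma \ref{l:decay}.} This is the argument of \cite{BGKNT}. By \eqref{e:rec}, $-\log p_v(\Gamma)$ is a function of the numbers $\log p_u(\Gamma-v)\le0$, and its gradient has $\ell_1$-norm at most $K/(1+K)$. All these logarithms lie in $[-\log(1+K),0]$. Iterating $R$ times shows that the deletion changes each factor of the ratio in \eqref{e:pattern} by at most $\log(1+K)(K/(1+K))^R$ in logarithm. \qed

\noindent{\bf Proof of Lemma \ref{l:pairs}.} If $x_{uv}\le\theta_j$ and some edge of scale $j$ contains $u$ and $v$, then $x_{uv}\le\theta_{j+1}$ and we are done. Suppose that $x_{uv}>\theta_j$. Then each edge in question has a third vertex $z$ with $x_{uz}>\theta_j$ or $x_{vz}>\theta_j$. There are at most $2r/\theta_j$ such vertices $z$. Each of them lies with $u$ and $v$ in at most $\theta_{J+2}n$ edges, and $2r\theta_{J+2}/\theta_j\le\theta_{j+1}$. \qed

\noindent{\bf Proof of Lemma \ref{l:types}.} We apply the local lemma twice. Each time, every bad event has probability $\exp(-\Omega(\log^2n))$ and shares random variables with only $n^{O(1)}$ others.

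First give each edge and cell type $1$ with probability $\rho/10$, type $2$ with probability $\rho$, and type $0$ otherwise, independently. Call an edge or cell \emph{flexible} if its type is nonzero, and call an option flexible if its edge and cell both are. By Chernoff's bound and the local lemma, we may fix these types so that:
\begin{itemize}
\item in each colour, the numbers of edges and of cells of each type are within $n^{2/3}$ of their expectations;
\item for each $v$ and $i$, at most $2\rho^2n$ flexible options $(e,i)$ have $v\in e$.
\end{itemize}
For the second property, note that the edges at $v$ have distinct colours.

Next, independently give each $(v,i)$ type $1$ with probability $\delta$, type $2$ with probability $\delta$, and type $0$ otherwise. Put $d=\log^2n$ and $q=d/(\delta^r\rho n)$. \emph{Mark} each flexible option independently with probability $q$. A marked option $(e,i)$ is \emph{proposed} if all $(v,i)$ with $v\in e$ have type $2$. Let $\R$ consist of the proposed options $(e,i)$ for which $e$ meets the edge of no other marked option with label $i$. Then (b) holds.

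The edges of one colour are disjoint, so different options of that colour involve different pairs $(v,i)$. In particular, the counts in (a) are binomial, and each satisfies (a) with the required probability. Likewise, the flexible options of one colour are proposed independently, each with probability $q\delta^r$. We ask for two further properties.
\begin{itemize}
\item[(R1)] Every flexible edge is joined by $\R$ to at least $0.9d$ cells of type $2$, and every flexible cell to at least $0.9d$ edges of type $2$.
\item[(R2)] For $1\le s\le0.6\rho n$, any $s$ flexible edges and $s$ flexible cells of one colour span at most $0.8ds$ proposed options.
\end{itemize}
In (R2) the expected number of proposed options is at most $0.6ds$. For a given colour, the probability of failure is therefore at most $\sum_sn^{2s}e^{-\Omega(ds)}=e^{-\Omega(d)}$.

For (R1), observe that $\rho^2nq=1/\log n$. So a given edge meets the edge of another marked option with a given label with probability $o(1)$. For a flexible edge, the $(1+o(1))\rho n$ cells of type $2$ thus give members of $\R$ independently, each with probability $(1-o(1))q\delta^r$. Chernoff's bound applies.

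For a flexible cell $(M,i)$, first expose the marks on the options $(e',i)$ with $e'\notin M$. The expected number of marked options whose edge meets a flexible edge of $M$ is $o(\rho n)$, and each such edge meets at most $r$ edges of $M$. So with probability $1-e^{-\Omega(\rho n)}$, at least $0.98\rho n$ edges of $M$ of type $2$ meet none of them. These give members of $\R$ independently with probability $q\delta^r$, and Chernoff's bound applies again. By the local lemma, (a), (R1) and (R2) can all be made to hold.

Finally, let $X$ and $Y$ be as in (c), so $|X|=|Y|\le(1.1+o(1))\rho n$. Suppose that $\R$ has no perfect matching between them. By Hall's theorem, one side contains a set of size $s\le\lceil|X|/2\rceil\le0.6\rho n$ with fewer than $s$ neighbours on the other side. By (R1), this set and its neighbours span at least $0.9ds$ members of $\R$. This contradicts (R2). \qed

\noindent{\bf Proof of Lemma \ref{l:live}.} Each requirement gives a bad event $B$. It is determined by the statuses, in $F_1,\dots,F_n$, of a set $S_B$ of at most $rn$ vertices, namely the vertices of the edges involved. Put $R=\lceil K\log^2n\rceil$. Two events are neighbours if their sets are at distance at most $R+1$ in $\Gamma$. The maximum degree of $\Gamma$ is at most $r/\theta_J\le n$, and each vertex lies in $n^{O(1)}$ sets $S_B$. So each event has $\exp(O(K\log^3n))$ neighbours. We may assume that $K\le\theta^{-1/8}$.

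Condition on the statuses, in every $F_i$, of all vertices at distance more than $R+1$ from $S_B$. This determines all the non-neighbours of $B$. It suffices to show that $B$ has conditional probability at most $\exp(-\theta^{-1/2})$. The $F_i$ are still independent $K$-bounded hard-core matchings, on graphs that contain every vertex within distance $R$ of $S_B$. By Lemma~\ref{l:decay}, the probability of each relevant pattern has changed by a factor $1\pm n^{-2}$.

In (a), the weight at an edge is a sum of at most $n$ independent terms, each at most $n^{-0.9}$. Hoeffding's inequality gives more than we need. The weight at a cell is a sum over at most $n$ disjoint patterns. Lemma~\ref{l:conc}, with $z=\theta^{-1/2}$, bounds its deviation by $\theta^{-1/2}Kn^{-0.4}\le\theta/2$, except with probability $2\exp(-1/(72r\theta))$.

In (b), the weight is zero unless $C$ occurs in $F_i$, so condition on this too. We are left with a hard-core matching avoiding $C$ and with the patterns $P_e\setminus\{C\}$. By Lemma~\ref{l:decay} applied in $\Gamma-C$, and by \eqref{e:yC}, the expected weight is at most
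\[
(1+n^{-2})\sum_{e:\,C\in P_e}\frac{w_e\pi_e}{\pr(C\text{ occurs})}
\le\frac{1+n^{-2}}{p(1+\eps/2)}\le1-\eps/7,
\]
where $\pr(C\text{ occurs})$ is the unconditional probability.

Consider the edges of scale $j$ in this sum. By Lemma~\ref{l:pairs}, each vertex outside $C$ lies in at most $\theta_{j+1}n$ of them. So the sets $e\setminus C$ can be split greedily into $g\le r\theta_{j+1}n$ families of disjoint sets. Their sizes $t_1,\dots,t_g$ sum to at most $n$. Apply Lemma~\ref{l:conc} to each family with $z=\theta^{-1/2}$. By \eqref{e:w} and Cauchy--Schwarz, the total deviation at scale $j$ is at most
\[
\theta^{-1/2}K\,\frac2{n\theta_j^r}\sum_{h=1}^g\sqrt{t_h}
\le2\sqrt r\,\theta^{-1/2}K\,\frac{\sqrt{\theta_{j+1}}}{\theta_j^r}
=2\sqrt r\,\theta^{-1/2}K\theta_j^r\le\frac\theta J .
\]
Over all scales, the probability of an exception is at most $2Jn\exp(-1/(72r\theta))$. Since $\theta\le\eps/7$, this proves the required bound. \qed

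\section{Counting}

For $0\le d\le1$ put
\[
\Psi(d)=\int_0^d\log(1-z)\,dz=-d-(1-d)\log(1-d),
\]
and put $\Psi(d)=-1$ for $d>1$. On $[0,1]$ this function is decreasing and concave, with $\Psi(0)=0$ and $\Psi(1)=-1$.

We need two lower bounds. The first is a form of the known Bethe bound for bipartite graphs (see \cite{Lel}). We include a short proof, by an integration argument like that of Csikv\'ari \cite{Csik}.

\begin{lemma}\label{l:entropy}
Let $\Gamma$ be bipartite, and let $x$ be a positive vector on its edges with $h_v=\sum_{s\ni v}x_s<1$ for all $v$. The hard-core matching with marginals $x$ has entropy at least
\[
\sum_sx_s\big(\log(1/x_s)+1\big)+\sum_v\Psi(h_v).
\]
\end{lemma}

\proof For $0<t\le1$, let $\lambda(t)$ and $S(t)$ be the activities and the entropy of the hard-core matching with marginals $tx$. Then $S(t)=\log Z-\sum_stx_s\log\lambda_s(t)$. Since $\partial\log Z/\partial\log\lambda_s=tx_s$, we get $S'(t)=-\sum_sx_s\log\lambda_s(t)$. By \eqref{e:pos},
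\[
\lambda_{uv}(t)\le\frac{tx_{uv}}{(1-th_u)(1-th_v)} .
\]
As $S(t)\to0$ when $t\to0$, integration over $(0,1]$ gives the result. \qed

The second bound is a weighted count of matchings in a hypergraph with small codegrees. For regular hypergraphs, bounds of this kind have been obtained from random greedy processes \cite{GJKKL,Lee}. We need an irregular version, and obtain it by interpolation.

\begin{lemma}\label{l:interp}
For all $A\ge1$ and $\eta>0$ there is $\kappa>0$ with the following property. Let $\HH$ be a hypergraph with edges of size $2$ or $3$, carrying positive numbers $a_e$ and $w_e$ with $a_e\le Aw_e$. Suppose that the edges containing any given pair have total $w$-weight at most $\kappa$. Put $d_v=\sum_{e\ni v}w_e$ and $W=\sum_ew_e$. Let $Z=\sum_M\prod_{e\in M}a_e$, summed over all matchings of $\HH$. Then
\[
\log Z\ge\sum_ew_e\Big(\log\frac{a_e}{w_e}+1\Big)+\sum_v\Big(\Psi(d_v)-(1+\log A)(d_v-1)_+\Big)-\eta W .
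\]
\end{lemma}

\proof Suppose first that $d_v\le1-2\xi$ for all $v$, where $\xi>0$ is a constant. For $t\in[0,1]$, let $U$ contain each vertex $v$ independently with probability
\[
p_v=1-\xi-(1-t)d_v\in[\xi,1-\xi],
\]
and write $p(e)=\prod_{v\in e}p_v$. Let $Z_t(U)$ be the sum of $\prod_{e\in M}ta_e$ over the matchings $M$ inside $U$. Put $f(U)=\log Z_t(U)$ and $\varphi(t)=\ex f(U)$. Then $\varphi(0)=0$, $\varphi(1)\le\log Z$ and
\begin{equation}\label{e:phi}
\varphi'(t)=\ex\,\partial_tf+\sum_vd_v\,\ex\big[f(U+v)-f(U-v)\big].
\end{equation}

We compare the last sum with the effect of deleting whole edges. Let $I_v$ be the indicator of $v\in U$, and define
\[
g_e=\prod_{v\in e}\frac{I_v}{p_v}-\prod_{v\in e}\frac{1-I_v}{1-p_v}-\sum_{v\in e}\frac{I_v-p_v}{p_v(1-p_v)},\qquad g=\sum_ew_eg_e .
\]
Then
\begin{equation}\label{e:fg}
\ex[fg]=\sum_ew_e\,\ex\big[f(U)-f(U\setminus e)\mid e\subseteq U\big]-\sum_vd_v\,\ex\big[f(U+v)-f(U-v)\big].
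\end{equation}
For every $v$ we have $\ex[g_e\mid I_v]=0$. So $g$ has mean zero, and $\ex[g_eg_{e'}]=0$ unless $|e\cap e'|\ge2$. Hence $\ex g^2=O_\xi(\kappa W)$. Also
\[
0\le f(U+v)-f(U-v)\le\log\Big(1+\sum_{e\ni v}a_e\Big)\le Ad_v,
\]
so $\Var f\le A^2\sum_vd_v^2\le3A^2W$. By Cauchy--Schwarz, $|\ex[fg]|=O_{\xi,A}(\sqrt\kappa\,W)$.

For $e\subseteq U$ let $z_e=a_eZ_t(U\setminus e)/Z_t(U)$, so that $\sum_{e\subseteq U}z_e=\partial_tf$. The inequality $-\log y\ge1-y$ gives
\[
f(U)-f(U\setminus e)=\log\frac{a_e}{z_e}\ge\log\frac{a_ep(e)}{w_e}+1-\frac{z_ep(e)}{w_e}.
\]
Multiply by $w_e$, take the expectation given $e\subseteq U$, and sum over $e$. The last terms contribute exactly $-\ex\,\partial_tf$. With \eqref{e:phi} and \eqref{e:fg}, this yields
\[
\varphi'(t)\ge\sum_ew_e\Big(\log\frac{a_e}{w_e}+1\Big)+\sum_vd_v\log p_v-O_{\xi,A}(\sqrt\kappa\,W).
\]
Integrating over $t$,
\begin{equation}\label{e:int}
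\log Z\ge\sum_ew_e\Big(\log\frac{a_e}{w_e}+1\Big)+\sum_v\int_0^{d_v}\log(1-\xi-z)\,dz-O_{\xi,A}(\sqrt\kappa\,W).
\end{equation}

Next suppose only that all $d_v\le1$, and apply \eqref{e:int} to the weights $(1-2\xi)w_e$, with $\xi\le1/4$. The first sum falls by at most $2\xi(1+\log A)W$. Since $1-\xi-(1-2\xi)z\ge(1-\xi)(1-z)$, the integral at $v$ is at least $\Psi(d_v)-2\xi d_v$. Choosing first $\xi$ and then $\kappa$ small proves the lemma in this case.

In general, divide both $a_e$ and $w_e$ by $\max(1,\max_{v\in e}d_v)$. This does not increase $Z$, and the weight at $v$ becomes at most $\min(1,d_v)$. The total weight falls by at most $\sum_v(d_v-1)_+$. The lemma follows from the previous case. \qed

\noindent{\bf Proof of Theorem \ref{thm:count}.} Choose $\delta\le\eps/6$ small in terms of $\eps$ and $\gamma$, and then $\eta\le\delta^2/8$ small in terms of $\delta$. Put $\Lambda=e^{5/\eta}$ and $N=\lceil(1-3\delta)n\rceil$. Then $m/N\le1-\eps/2$.

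Reserve each vertex independently with probability $\delta$. By Chernoff's bound, we may assume that every colour has at least $\delta^2n/2$ edges with both ends reserved, and at least $N$ edges with neither end reserved. Let $G'$ consist of exactly $N$ edges of the latter kind from each colour. Let $R_j$ count its rainbow matchings of size $j$, and put $Z=\sum_jR_j(\Lambda/N)^j$. We shall prove that
\begin{equation}\label{e:claim}
\log Z\ge m\log\Lambda+2N\Psi(m/N)-3\eta n .
\end{equation}

For a pair $s$, let $x_sN$ be its multiplicity in $G'$. Put $\tau=n^{-1/4}$, and let $\Gamma$ consist of the pairs with $x_s>\tau$. Edges of $G'$ on these pairs are \emph{heavy}, and the others are \emph{light}. Let $h_vN$ and $\ell_vN$ be the numbers of heavy and light edges at $v$. Put $q_v=1-h_v$ and $X=\sum_{s\in E(\Gamma)}x_s\le m$. Note that $h_v+\ell_v\le m/N\le1-\eps/2$.

Let $F$ be the hard-core matching of $\Gamma$ with marginals $x$. It is $(4/\eps^2)$-bounded by Lemma~\ref{l:marg}. The pattern $P_e$ of a heavy edge is its pair $s$, and that of a light edge $uv$ consists of the two single vertices. These occur with probabilities $\pi_e=x_s$ and $\pi_e\ge q_uq_v$ respectively, by \eqref{e:pos}.

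Define a hypergraph $\HH_F$ whose vertices are the colours and the clusters that occur. Each edge $e$ whose pattern occurs gives a hyperedge, consisting of the colour of $e$ and the clusters in $P_e$. Give it the numbers
\[
w_e=\frac1{N\pi_e},\qquad
a_e=\begin{cases}\Lambda/(N\eta x_s)&\text{if $e$ is heavy, on the pair $s$},\\ \Lambda/N&\text{if $e$ is light}.\end{cases}
\]
Then $a_e\le Aw_e$ with $A=\Lambda/\eta$. Each $w_e$ is $O(n^{-3/4})$, and each pair of vertices of $\HH_F$ has weight $O(\tau)$. So Lemma~\ref{l:interp} applies. Let $Z_F$ be the sum that it bounds.

A matching of $\HH_F$ is a rainbow matching of $G'$. Together with the set of pairs in $F$ that it does not use, it determines $F$. Therefore
\[
\sum_FZ_F\prod_{s\in F}\eta x_s\le Z\prod_s(1+\eta x_s)\le Ze^{\eta n}.
\]
Let $S$ be the entropy of $F$. By Jensen's inequality,
\begin{equation}\label{e:jensen}
\log Z+\eta n\ge S+\sum_sx_s\log(\eta x_s)+\ex\log Z_F .
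\end{equation}

We now take expectations in Lemma~\ref{l:interp}. We have $\ex W=m$, and the sum over hyperedges has expectation at least
\[
m(\log\Lambda+1)-X\log\eta+\sum_v\ell_v\log q_v .
\]
The sum over vertices has three parts.
\begin{itemize}
\item Each pair in $F$ has weight exactly $1$. These contribute $-X$.
\item The weight at a colour has mean $1$, and has variance $O(n^{-1/2})$ by Lemma~\ref{l:conc}. The colours contribute at least $-m-o(n)$.
\item Given that $v$ is uncovered, its weight has mean $\ell_v/q_v\le1-\eps/2$. Split its light edges into at most $\tau N$ families with distinct other ends. Lemma~\ref{l:conc} and Cauchy--Schwarz show that the conditional standard deviation is $O(\sqrt{\tau\ell_v})$. The function $\Psi(d)-(1+\log A)(d-1)_+$ falls below its tangent at any $d_0\in[0,1-\eps/2]$ by at most $O((d-d_0)^2)$. Since $\sum_v\ell_v\le2n$, the uncovered vertices contribute at least $\sum_vq_v\Psi(\ell_v/q_v)-o(n)$.
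\end{itemize}
Substitute these bounds and Lemma~\ref{l:entropy} into \eqref{e:jensen}. All the terms involving $X$ or $x_s$ cancel, leaving
\[
\log Z\ge m\log\Lambda+\sum_v\big(\Psi(h_v)+\ell_v\log q_v+q_v\Psi(\ell_v/q_v)\big)-3\eta n .
\]
Splitting the integral that defines $\Psi$ at $h_v$ shows that the summand equals $\Psi(h_v+\ell_v)$. The numbers $h_v+\ell_v$ are at most $m/N$ and sum to $2m$. Concavity of $\Psi$ now gives \eqref{e:claim}.

In particular, $Z\ge\Lambda^me^{-3n}$. Since $R_j\le2^mN^j$, the terms of $Z$ with $j<m-\eta n$ total at most $n2^n\Lambda^me^{-5n}\le Z/2$. So some $j\ge m-\eta n$ satisfies
\[
R_j\ge N^j\exp\big(2N\Psi(m/N)-4\eta n\big).
\]
Extend each of these matchings greedily to a full one, using edges with both ends reserved. There are at least $\delta^2n/2-2\eta n\ge\delta^2N/4$ choices for each missing colour, and the resulting matchings are all distinct. Their number is at least
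\[
N^m(\delta^2/4)^{\eta n}\exp\big(2N\Psi(m/N)-4\eta n\big)\ge n^m\exp\big(2n\Psi(m/n)-\gamma n/2\big),
\]
by the choice of $\delta$ and $\eta$. Finally, $\log((n)_m/n^m)=n\Psi(m/n)+O(1)$, which completes the proof. \qed

\section{A counterexample with large triple codegrees}\label{s:CE}

\begin{thm}
There is $\eps>0$ such that, for all large $n$, some $3$-uniform hypergraph with parallel edges is a union of at most $(1-\eps)n$ matchings of size $n$ and has no full rainbow matching.
\end{thm}

\proof There is $\eta>0$ such that, for all large $n$, some cubic bipartite multigraph with parts $X,Y$ of size $n$ has at least $\eta n$ edges across every bisection. A random one will do; see \cite{HLW}. Take its edges as the vertices of a hypergraph. The stars centred in $X$ form a matching of $n$ triples, and so do the stars centred in $Y$. Put $\eps=\eta/4$, let $m$ be the largest even integer not exceeding $(1-\eps)n$, and take $m/2$ copies of each matching.

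A full rainbow matching would give sets $S\subseteq X$ and $T\subseteq Y$ of size $m/2$ with no edge between them. Then $S\cup(Y\setminus T)$ has $n$ vertices, and exactly $3(n-m)<\eta n$ edges leave it. This is a contradiction. \qed

Adding a new vertex to each edge turns this example into a simple $4$-uniform hypergraph. Hence Corollary~\ref{cor}(ii) does not extend to larger uniformities.

\begin{thebibliography}{99}\small
\bibitem{AB} R. Aharoni and E. Berger, Rainbow matchings in $r$-partite $r$-graphs, \emph{Electron. J. Combin.} {\bf16} (2009), \#R119.
\bibitem{BGKNT} M. Bayati, D. Gamarnik, D. Katz, C. Nair and P. Tetali, Simple deterministic approximation algorithms for counting matchings, \emph{Proc. 39th STOC} (2007), 122--127.
\bibitem{BB} J. van den Berg and R. Brouwer, Random sampling for the monomer--dimer model on a lattice, \emph{J. Math. Phys.} {\bf41} (2000), 1585--1597.
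\bibitem{CL} D. Chakraborti and P.-S. Loh, Large rainbow matchings in edge-colored graphs, arXiv:2011.04650.
\bibitem{Csik} P. Csikv\'ari, Matchings in vertex-transitive bipartite graphs, \emph{Israel J. Math.} {\bf215} (2016), 99--134.
\bibitem{DP1} M. Delcourt and L. Postle, Finding an almost perfect matching in a hypergraph avoiding forbidden submatchings, arXiv:2204.08981.
\bibitem{DP2} M. Delcourt and L. Postle, Refined absorption: a new proof of the existence conjecture, arXiv:2402.17855.
\bibitem{EMM} S. Eberhard, F. Manners and R. Mrazovi\'c, Transversals in quasirandom Latin squares, \emph{Proc. London Math. Soc.} {\bf127} (2023), 84--115.
\bibitem{ES} P. Erd\H os and J. Spencer, Lopsided Lov\'asz local lemma and Latin transversals, \emph{Discrete Appl. Math.} {\bf30} (1991), 151--154.
\bibitem{GRWW} P. Gao, R. Ramadurai, I.\,M. Wanless and N. Wormald, Full rainbow matchings in graphs and hypergraphs, arXiv:1709.02665.
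\bibitem{GL} R. Glebov and Z. Luria, On the maximum number of Latin transversals, \emph{J. Combin. Theory Ser. A} {\bf141} (2016), 136--146.
\bibitem{GJKKL} S. Glock, F. Joos, J. Kim, M. K\"uhn and L. Lichev, Conflict-free hypergraph matchings, \emph{J. London Math. Soc.} {\bf109} (2024).
\bibitem{HJ} R. H\"aggkvist and A. Johansson, Orthogonal Latin rectangles, \emph{Combin. Probab. Comput.} {\bf17} (2008), 519--536.
\bibitem{HHMR} F. Havet, J. van den Heuvel, C. McDiarmid and B. Reed, List colouring squares of planar graphs, arXiv:0807.3233.
\bibitem{HL} O.\,J. Heilmann and E.\,H. Lieb, Theory of monomer--dimer systems, \emph{Comm. Math. Phys.} {\bf25} (1972), 190--232.
\bibitem{HLW} S. Hoory, N. Linial and A. Wigderson, Expander graphs and their applications, \emph{Bull. Amer. Math. Soc.} {\bf43} (2006), 439--561.
\bibitem{Kahn} J. Kahn, Asymptotics of the list-chromatic index for multigraphs, \emph{Random Structures Algorithms} {\bf17} (2000), 117--156.
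\bibitem{KK1} J. Kahn and P.\,M. Kayll, Fractional v.\ integral covers in hypergraphs of bounded edge size, \emph{J. Combin. Theory Ser. A} {\bf78} (1997), 199--235.
\bibitem{KK2} J. Kahn and P.\,M. Kayll, On the stochastic independence properties of hard-core distributions, \emph{Combinatorica} {\bf17} (1997), 369--391.
\bibitem{KY} P. Keevash and L. Yepremyan, Rainbow matchings in properly-coloured multigraphs, arXiv:1710.03041.
\bibitem{Lee} H. Lee, Matching statistics in regular hypergraphs and applications, arXiv:2611.17197.
\bibitem{Lel} M. Lelarge, Counting matchings in irregular bipartite graphs and random lifts, \emph{Proc. 28th SODA} (2017).
\bibitem{Mont} R. Montgomery, A proof of the Ryser--Brualdi--Stein conjecture for large even $n$, arXiv:2310.19779.
\bibitem{MPS} D. Munh\'a Correia, A. Pokrovskiy and B. Sudakov, Short proofs of rainbow matching results, arXiv:2108.07734.
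\bibitem{Pok} A. Pokrovskiy, An approximate version of a conjecture of Aharoni and Berger, arXiv:1609.06346.
\bibitem{Stein} S.\,K. Stein, Transversals of Latin squares and their generalizations, \emph{Pacific J. Math.} {\bf59} (1975), 567--575.
\bibitem{Tar} A.\,A. Taranenko, Multidimensional permanents and an upper bound on the number of transversals in Latin squares, \emph{J. Combin. Des.} {\bf23} (2015), 305--320.
\bibitem{Wd} R. Wdowinski, Bounded degree graphs and hypergraphs with no full rainbow matchings, arXiv:2401.06029.
\end{thebibliography}
\end{document}
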